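\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\def \rn {\mathbb{R}^4}
\def \nn {\mathbb{N}}
\def \Vk {V_k}
\def \uk {u_k}
\def \vk {v_k}
\def \mk {\mu_k}
\def \eps {\varepsilon}

\title[Radial blow-up by convexity]{Radial blow-up for the fourth order Liouville equation:\\
a proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B$ be the unit ball of $\rn$ and let $\uk\in C^4(B)$ be radial solutions of
$$\Delta^2\uk=\Vk e^{4\uk},$$
where $\Vk\to 1$ in $C^0_{loc}(B)$. Under a bound on the energy, Robert classified the ways in which such a sequence can blow up, and proved that the necks carry no energy. We give a short proof of his theorem which uses only calculus in the variable $s=|x|^2$. In this variable the solutions are convex, and $s^2$ times their second derivative is nondecreasing. This yields one pointwise estimate that covers all three types of concentration. The proof also shows that the bound on the energy is not needed.
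\end{abstract}
\maketitle

\section{Introduction}

Let $B_\rho$ be the open ball of $\rn$ with center $0$ and radius $\rho$, and let $B=B_1$. We are given functions $\Vk\in C^0(B)$, $k\in\nn$, with
\begin{equation}\label{lim:Vk}
\lim_{k\to+\infty}\Vk=1\hbox{ in }C^0_{loc}(B),
\end{equation}
and solutions $\uk\in C^4(B)$ of
\begin{equation}
\Delta^2\uk=\Vk e^{4\uk}\hbox{ in }B,\tag{$E$}
\end{equation}
where $\Delta=-\sum\partial_{ii}$. The sequence $(\uk)$ is said to \emph{blow up} if none of its subsequences converges in $C^3_{loc}(B)$. The basic example comes from the spherical solution
\begin{equation}\label{def:bubble}
v_*(x):=\ln\frac{\sqrt{96}}{\sqrt{96}+|x|^2},\qquad \Delta^2v_*=e^{4v_*},\qquad\int_{\rn}e^{4v_*}\,dx=16\pi^2.
\end{equation}
The functions $v_*(kx)+\ln k$ solve $(E)$ with $\Vk\equiv1$, and their energy measures $\Vk e^{4\uk}\,dx$ converge to $16\pi^2\delta_0$. Here $\delta_0$ is the Dirac mass at the origin, and measures are tested against continuous functions with compact support in $B$.

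\medskip\noindent For the second order Liouville equation in the plane, the works of Br\'ezis-Merle \cite{bm} and Li-Shafrir \cite{ls} show that energy concentrates only in integer multiples of a fixed constant. Adimurthi-Robert-Struwe \cite{ars} found that $(E)$ has no such property. Robert \cite{robert} then described completely the radial sequences which satisfy $\int_B\Vk e^{4\uk}\,dx\leq\Lambda$. Our purpose is to give a simple proof of his result, in the following form.

\begin{thm}\label{thm:main}
Let $\Vk\in C^0(B)$ satisfy \eqref{lim:Vk}, and let $\uk\in C^4(B)$ be radial solutions of $(E)$ which blow up. After extraction of a subsequence, we have
$$\Vk e^{4\uk}\,dx\rightharpoonup\alpha\delta_0\quad\hbox{for some }\alpha\in[0,16\pi^2],$$
and one of the following two situations occurs.

\smallskip (i) The sequence $(\uk(0))$ is bounded from above. Then $\alpha=0$, and $\uk\to-\infty$ uniformly on compact subsets of $B\setminus\{0\}$.

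\smallskip (ii) We have $\uk(0)\to+\infty$. Set
\begin{equation}\label{def:vk}
\mk:=e^{-\uk(0)}\quad\hbox{and}\quad\vk(x):=\uk(\mk x)-\uk(0).
\end{equation}
Then, for every $\delta\in(0,1)$,
\begin{equation}\label{neck}
\lim_{R\to+\infty}\lim_{k\to+\infty}\int_{B_\delta\setminus B_{R\mk}}\Vk e^{4\uk}\,dx=0,
\end{equation}
and the value of $\alpha$ determines the type of convergence of $(\vk)$:

\smallskip\noindent(ii.a) If $\alpha=16\pi^2$, then $\vk\to v_*$ in $C^4_{loc}(\rn)$.

\smallskip\noindent(ii.b) If $0<\alpha<16\pi^2$, then $\vk\to v$ in $C^4_{loc}(\rn)$, where $v\in C^4(\rn)$ solves $\Delta^2v=e^{4v}$, $\int_{\rn}e^{4v}\,dx=\alpha$, and $\lim_{|x|\to+\infty}v(x)/|x|^2=-\lambda$ for some $\lambda>0$.

\smallskip\noindent(ii.c) If $\alpha=0$, then $\mk^2\Delta\uk(0)\to+\infty$ and
$$\frac{\vk}{\mk^2\Delta\uk(0)}\to-\frac{|x|^2}{8}\quad\hbox{in }C^4_{loc}(\rn).$$
\end{thm}

\noindent This is Theorem 1.1 of \cite{robert} with two improvements: no bound on the energy is assumed, and the convergence holds in $C^4_{loc}$ instead of $C^3_{loc}$. The examples in Section 2 of \cite{robert} show that every $\alpha\in[0,16\pi^2]$ occurs.

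\medskip\noindent The main difficulty is \eqref{neck}. The proof in \cite{robert} rests on the concentration-compactness theorem of \cite{ars}, on Lin's classification of entire solutions \cite{lin} and on estimates for Green's functions, and it treats the three types of convergence separately. For the spherical type, it follows $r\mapsto r^\eta e^{\uk(r)}$, $1\leq\eta<2$, up to its first critical point in the neck, performs a second blow-up there, and applies a Pohozaev identity. Robert credits ideas of this argument to Schoen-Zhang \cite{sz} and Druet-Robert \cite{dr}, among others. The closest later work we know is that of Hyder-Martinazzi \cite{hm} on the radial problem in dimension six. They replace the Pohozaev identity by a flux computation, but keep the Green's functions, the classification theorem and the second blow-up. For quantization results without symmetry, see Hyder \cite{hyder}.

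\medskip\noindent We use none of these tools, and no elliptic theory. If $w(x)=W(|x|^2)$, then
\begin{equation}\label{key:intro}
s^2W''(s)=\frac{1}{16\pi^2}\int_{|x|^2<s}\left(1-\frac{|x|^2}{s}\right)\Delta^2w\,dx.
\end{equation}
When $\Delta^2w\geq0$, the right-hand side is nondecreasing in $s$, so that $4W(s)+3\ln s$ is first concave and then convex. Such a function obeys a maximum principle on any interval where it starts with a negative slope. This gives
$$e^{4\vk(x)}\leq C(1+|x|^2)^{q-3}\quad\hbox{on }B_{\delta/\mk},\hbox{ with }q<1,$$
for the three types of convergence at once (Lemma \ref{lem:tail}). The assertions on the energy then follow by dominated convergence.

\medskip\noindent To our knowledge, this use of \eqref{key:intro} is new. The other ingredients adapt known ideas. Our auxiliary function comes from Robert's $r^\eta e^{\uk(r)}$ with $\eta=3/2$. Lemma \ref{lem:univ} replaces Lemma 3.1 of \cite{robert}, which relies on the energy bound. We prove it by the classical device of maximizing a function weighted by the distance to the boundary, as in Schoen \cite{schoen}; see \cite{ars,hyder} for its use with $(E)$, and Pol\'a\v{c}ik-Quittner-Souplet \cite{pqs} for its use in universal estimates. The comparison with $v_*$ in Proposition \ref{prop:types} is the radial comparison principle found in McKenna-Reichel \cite{mr}, and the resulting description of the entire radial solutions is known, see \cite{lin,bffg,ly}. All these facts are proved below.

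\medskip\noindent Section \ref{sec:prem} contains two lemmas on radial functions. We prove point (i) of Theorem \ref{thm:main} in Section \ref{sec:bdd} and point (ii) in Section \ref{sec:infty}. Since $(\uk(0))$ has a subsequence which is bounded from above or tends to $+\infty$, this proves the theorem. Constants denoted by $C$ do not depend on $k$ and may differ at each occurrence.

\section{Preliminary estimates for radial functions}\label{sec:prem}

\noindent{\bf Step \ref{sec:prem}.1:} We integrate the radial bi-Laplacian in the variable $s=|x|^2$. Primes always denote derivatives with respect to $s$.

\begin{lem}\label{lem:id}
Let $w\in C^4(\overline{B}_\rho)$ be radial, and write $w(x)=W(|x|^2)$ and $\Delta^2w(x)=F(|x|^2)$. Then $W\in C^2([0,\rho^2])$, $\Delta w(0)=-8W'(0)$, and
\begin{equation}\label{key}
s^2W''(s)=\frac1{16}\int_0^s\left(1-\frac ts\right)tF(t)\,dt=\frac{s^2}{16}\int_0^1\tau(1-\tau)F(\tau s)\,d\tau
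\end{equation}
for $0<s\leq\rho^2$. In particular, if $\Delta^2w\geq0$, then $W$ is convex and $s^2W''(s)$ is nondecreasing. Whatever the sign of $\Delta^2w$, we have
\begin{equation}\label{est:C4}
\big\Vert w-W(0)-W'(0)|x|^2\big\Vert_{C^4(\overline{B}_\rho)}\leq C(\rho)\Vert\Delta^2w\Vert_{C^0(\overline{B}_\rho)}.
\end{equation}
\end{lem}

\noindent{\it Proof of Lemma \ref{lem:id}:} For $s=r^2>0$ we have $-\Delta w=4sW''+8W'$. Applying this formula twice gives $F=16(s^2W^{(4)}+6sW'''+6W'')$, that is,
\begin{equation}\label{ode}
(s^3W'')''=\frac{s}{16}F(s).
\end{equation}
In terms of the radial derivatives of $w$,
$$s^3W''=\frac{r^4w_{rr}-r^3w_r}{4}\quad\hbox{and}\quad(s^3W'')'=\frac{r^3w_{rrr}+3r^2w_{rr}-3rw_r}{8},$$
and both tend to $0$ as $s\to0$. Two integrations of \eqref{ode} therefore give \eqref{key}, which is \eqref{key:intro} in polar coordinates. By the last expression in \eqref{key}, $W''$ extends continuously to $s=0$. Hence $W\in C^2([0,\rho^2])$ and $\Delta w(0)=-8W'(0)$. If $F\geq0$, the first integral in \eqref{key} is nonnegative and nondecreasing in $s$.

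To prove \eqref{est:C4}, we subtract the biharmonic polynomial $W(0)+W'(0)|x|^2$ and assume that $W(0)=W'(0)=0$. Let $M=\max|F|$. By \eqref{ode}, we have $|(s^3W'')^{(i)}|\leq Ms^{3-i}$ for $i=0,1,2$, and so
$$|W|+|W'|+|W''|+s|W'''|+s^2|W^{(4)}|\leq C(\rho)M\quad\hbox{on }(0,\rho^2].$$
A partial derivative of $w$ of order $n\leq4$ at $x\neq0$ is a sum of terms $P(x)W^{(j)}(|x|^2)$, where $j\leq n$ and $P$ is a fixed homogeneous polynomial of degree $2j-n\geq0$. This degree is at least $2$ if $j=3$ and equals $4$ if $j=4$. Each term is thus bounded by $C(\rho)M$, and \eqref{est:C4} follows.\hfill$\Box$

\medskip\noindent Formula \eqref{ode} also lets us check \eqref{def:bubble}. With $\kappa=\sqrt{96}$ we have
$$v_*(x)=\Phi(|x|^2),\qquad\Phi(s):=\ln\frac{\kappa}{\kappa+s}.$$
Then $16s^{-1}(s^3\Phi'')''=96\kappa^2(\kappa+s)^{-4}=e^{4\Phi}$, and the integral of $e^{4v_*}$ equals $\pi^2\int_0^\infty se^{4\Phi}\,ds=\pi^2\kappa^2/6=16\pi^2$.

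\medskip\noindent{\bf Step \ref{sec:prem}.2:} Convexity gives a universal upper bound away from the origin.

\begin{lem}\label{lem:univ}
Let $0<a<1$, and let $w(x)=W(|x|^2)$ be of class $C^4$ and satisfy $\Delta^2w\geq\frac12e^{4w}$ on $\overline{B}_{\sqrt a}$. Then
$$\min\{s,a-s\}\,e^{W(s)}\leq18\quad\hbox{for all }s\in[0,a].$$
\end{lem}

\noindent{\it Proof of Lemma \ref{lem:univ}:} Let $d(s)=\min\{s,a-s\}$, and let $\sigma\in(0,a)$ be a maximum point of $d(s)e^{W(s)}$ on $[0,a]$. We set $m=W(\sigma)$, $\ell=d(\sigma)/2$ and $I=[\sigma-\ell,\sigma+\ell]$. On $I$ we have $d\geq\ell$, and hence $W\leq m+\ln2$. By convexity $W(s)\geq2m-W(2\sigma-s)$, so that
$$|W-m|\leq\ln2\quad\hbox{and}\quad F\geq\frac{e^{4m}}{32}\quad\hbox{on }I,$$
with $F$ as in Lemma \ref{lem:id}. Let $s\in[\sigma,\sigma+\ell]$. In the first integral of \eqref{key} we keep only the interval $[s-\ell,s]\subset I$, on which $t/s\geq1/2$ because $s\geq2\ell$. This gives
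$$W''(s)\geq s^2W''(s)\geq\frac1{16}\cdot\frac12\cdot\frac{e^{4m}}{32}\int_{s-\ell}^s(s-t)\,dt=2^{-11}\ell^2e^{4m}.$$
Convexity also gives $\ell W'(\sigma)\geq W(\sigma)-W(\sigma-\ell)\geq-\ln2$. By Taylor's formula,
$$\ln2\geq W(\sigma+\ell)-m\geq-\ln2+2^{-12}\ell^4e^{4m}.$$
Therefore $(d(\sigma)e^m)^4\leq2^{17}\ln2<18^4$.\hfill$\Box$

\medskip\noindent From here on, $(\Vk)$ and $(\uk)$ are as in Theorem \ref{thm:main}, and we write $\uk(x)=U_k(|x|^2)$. Let $b\in(0,1)$ and $a=(1+b)/2$. For $k$ large we have $\frac12\leq\Vk\leq2$ on $\overline{B}_{\sqrt a}$. Lemma \ref{lem:univ} and the convexity of $U_k$ on $[0,a]$ then give
\begin{equation}\label{est:up}
U_k(b)\leq C(b)\quad\hbox{and}\quad U_k\leq\max\{\uk(0),C(b)\}\hbox{ on }[0,b].
\end{equation}

\section{The case $\uk(0)\leq C$}\label{sec:bdd}

Assume that $(\uk(0))$ is bounded from above, and let $A_k(s):=U_k(0)+U_k'(0)s$. By \eqref{est:up}, the functions $\Vk e^{4\uk}$ are locally uniformly bounded in $B$. So \eqref{est:C4} gives, for every $b\in(0,1)$,
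\begin{equation}\label{est:affine}
\big\Vert\uk-A_k(|x|^2)\big\Vert_{C^4(\overline{B}_{\sqrt b})}\leq C(b).
\end{equation}

We claim that $\uk\to-\infty$ uniformly on compact subsets of $B\setminus\{0\}$. Otherwise, along a subsequence, there are points $s_k\to\bar s\in(0,1)$ with $U_k(s_k)\geq-C$. Fix $b\in(\bar s,1)$. By \eqref{est:up} and \eqref{est:affine}, $A_k(0)$ and $A_k(b)$ are bounded from above, while
$$\left(1-\frac{s_k}{b}\right)A_k(0)+\frac{s_k}{b}A_k(b)=A_k(s_k)\geq-C.$$
The two weights have positive limits, so $A_k(0)$ and $A_k(b)$ are bounded, and so are the coefficients of $A_k$. By \eqref{est:affine}, the subsequence is then bounded in $C^4$ on every closed ball contained in $B$. Ascoli's theorem yields a further subsequence which converges in $C^3_{loc}(B)$. This contradicts the blow-up and proves the claim.

By dominated convergence, $\Vk e^{4\uk}\to0$ in $L^1_{loc}(B)$. Point {\it (i)} of Theorem \ref{thm:main} is proved.

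\section{The case $\lim_{k\to+\infty}\uk(0)=+\infty$}\label{sec:infty}

Assume now that $\uk(0)\to+\infty$. We define $\mk$ and $\vk$ by \eqref{def:vk} and write $\vk(x)=W_k(|x|^2)$. By $(E)$ and \eqref{est:up}, for every $b\in(0,1)$ and $k$ large,
\begin{equation}\label{eq:vk}
\vk\leq\vk(0)=0\quad\hbox{and}\quad0<\Delta^2\vk=\Vk(\mk x)e^{4\vk}\leq2\quad\hbox{for }|x|^2\leq b\mk^{-2}.
\end{equation}

\medskip\noindent{\bf Step \ref{sec:infty}.1:} We identify the three types of convergence, which we name as in \cite{robert}.

\begin{prop}\label{prop:types}
Along a subsequence, one of the following holds.

\smallskip(a: Log-convergence) $\vk\to v_*$ in $C^4_{loc}(\rn)$.

\smallskip(b: Quadratic convergence (I)) $\vk\to v$ in $C^4_{loc}(\rn)$, where $\Delta^2v=e^{4v}$, $v<v_*$ on $\rn\setminus\{0\}$, and $\lim_{|x|\to+\infty}v(x)/|x|^2=-\lambda$ for some $\lambda>0$.

\smallskip(c: Quadratic convergence (II)) $\Delta\vk(0)=\mk^2\Delta\uk(0)\to+\infty$, and $\vk/\Delta\vk(0)\to-|x|^2/8$ in $C^4_{loc}(\rn)$.

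\smallskip\noindent In each case we have, for $k$ large,
\begin{equation}\label{slope}
W_k'(30)<-\frac1{40}.
\end{equation}
\end{prop}

\noindent{\it Proof of Proposition \ref{prop:types}:} Let $p_k:=-W_k'(0)=\Delta\vk(0)/8$. By \eqref{eq:vk} we have $p_k\geq0$, and we may assume that $p_k\to p\in[0,+\infty]$. By \eqref{eq:vk} and \eqref{est:C4}, for every $\rho>0$ and $k$ large,
\begin{equation}\label{est:vk}
\big\Vert\vk+p_k|x|^2\big\Vert_{C^4(\overline{B}_\rho)}\leq C(\rho).
\end{equation}
If $p=+\infty$, we obtain (c) on dividing by $8p_k$. In particular $W_k'(30)\to-\infty$, and \eqref{slope} holds.

\smallskip Suppose that $p<+\infty$. By \eqref{est:vk} and Ascoli's theorem, a subsequence of $(\vk)$ converges locally uniformly to a radial function $v\leq v(0)=0$. Then $\Delta^2\vk\to e^{4v}$ locally uniformly, and \eqref{est:C4} applied to $\vk-v_j$ shows that $(\vk)$ is a Cauchy sequence in each $C^4(\overline{B}_\rho)$. Thus $\vk\to v$ in $C^4_{loc}(\rn)$ and $\Delta^2v=e^{4v}$.

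We write $v(x)=W(|x|^2)$, $D:=W-\Phi$ and $\eps:=D'(0)$. Since $W\leq0$ and $\Phi\leq0$, we have $e^{4W}-e^{4\Phi}=cD$ for a continuous function $c$ with $0<c\leq4$. Formula \eqref{key} for $v-v_*$ reads
\begin{equation}\label{eq:D}
D''(s)=\frac1{16}\int_0^1\tau(1-\tau)c(\tau s)D(\tau s)\,d\tau,\qquad D(0)=0.
\end{equation}

\smallskip\noindent{\it Case \ref{sec:infty}.1.1: $\eps=0$.} Let $M(s)=\max_{[0,s]}|D|$. Then $|D''|\leq M$ by \eqref{eq:D}, and two integrations give $M(s)\leq s\int_0^sM(t)\,dt$. By Gronwall's lemma $M\equiv0$, which is (a).

\smallskip\noindent{\it Case \ref{sec:infty}.1.2: $\eps\neq0$.} The function $Z=D/\eps$ solves \eqref{eq:D} with $Z'(0)=1$. Let $(0,S)$ be the largest interval of this form on which $Z>0$. There $Z''>0$ by \eqref{eq:D}, so that $Z'\geq1$ and $Z(s)\geq s$. Hence $S=+\infty$. If $\eps>0$, we get $W(s)\geq\Phi(s)+\eps s\to+\infty$, which contradicts $W\leq0$. So $\eps<0$, and
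$$W<\Phi\quad\hbox{and}\quad W'\leq\Phi'+\eps<\eps\quad\hbox{on }(0,+\infty).$$
As $W$ is convex, $W'$ increases to a finite limit $-\lambda\leq\eps<0$. Then $W(s)/s\to-\lambda$, which is (b).

\smallskip In both cases $W_k'(30)\to W'(30)\leq\Phi'(30)=-1/(30+\sqrt{96})<-1/40$, and \eqref{slope} follows.\hfill$\Box$

\medskip\noindent{\bf Step \ref{sec:infty}.2:} We keep this subsequence from now on. The next lemma is the main point of the proof: the slope at the single point $s=30$ controls the whole neck.

\begin{lem}[Pointwise estimate]\label{lem:tail}
Let $\delta\in(0,1)$ and $q\in(\delta^2,1)$. There is $C>0$ such that, for $k$ large,
\begin{equation}\label{est:tail}
e^{4\vk(x)}\leq C(1+|x|^2)^{q-3}\quad\hbox{for all }x\in B_{\delta/\mk}.
\end{equation}
\end{lem}

\noindent{\it Proof of Lemma \ref{lem:tail}:} Let $b=\delta^2/q\in(0,1)$ and $L=b\mk^{-2}$. We take $k$ so large that $L>30$ and that \eqref{est:up}, \eqref{eq:vk} and \eqref{slope} hold, and we consider
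$$g(s):=4W_k(s)+3\ln s-\frac sL\ln L\quad\hbox{for }s\in[30,L].$$
Since $W_k\leq0$ and $W_k(L)=U_k(b)+\ln\mk$, we have
$$g(30)\leq3\ln30\quad\hbox{and}\quad g(L)=4U_k(b)+2\ln b\leq4C(b).$$
Moreover $g'(30)\leq4W_k'(30)+\frac1{10}<0$ by \eqref{slope}.

By Lemma \ref{lem:id}, the function $s^2g''(s)=4s^2W_k''(s)-3$ is nondecreasing. So there is $T\in[30,L]$ such that $g$ is concave on $[30,T]$ and convex on $[T,L]$, where one of these intervals may be a single point. On the first interval $g\leq g(30)$, because $g'(30)<0$. On the second one $g\leq\max\{g(T),g(L)\}$. Therefore
$$g\leq\max\{g(30),g(L)\}\leq C\quad\hbox{on }[30,L].$$

For $30\leq s\leq qL=\delta^2\mk^{-2}$ we have
$$\frac sL\ln L=\frac sL\ln s+\frac sL\ln\frac Ls\leq q\ln s+1,$$
and hence $4W_k(s)\leq C-(3-q)\ln s$. For $s\leq30$ we use $W_k\leq0$. Together these bounds give \eqref{est:tail}.\hfill$\Box$

\medskip\noindent{\bf Step \ref{sec:infty}.3:} It remains to compute the energy. By Proposition \ref{prop:types}, $e^{4\vk}$ converges pointwise on $\rn\setminus\{0\}$ to a function $f$. We have $f=e^{4v_*}$ in case (a), $0<f=e^{4v}<e^{4v_*}$ in case (b), and $f=0$ in case (c). Let $\alpha:=\int_{\rn}f\,dx$. By \eqref{def:bubble},
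\begin{equation}\label{alpha}
\alpha=16\pi^2\hbox{ in case (a)},\quad0<\alpha<16\pi^2\hbox{ in case (b)},\quad\alpha=0\hbox{ in case (c)}.
\end{equation}
Let $\delta\in(0,1)$. Since $q<1$, the right-hand side of \eqref{est:tail} is integrable on $\rn$. For every continuous function $\psi$ supported in $B_\delta$, dominated convergence and \eqref{lim:Vk} give
$$\int_B\psi\Vk e^{4\uk}\,dx=\int_{B_{\delta/\mk}}\psi(\mk x)\Vk(\mk x)e^{4\vk}\,dx\to\alpha\psi(0).$$
Thus $\Vk e^{4\uk}\,dx\rightharpoonup\alpha\delta_0$. In the same way, for every $R>0$,
$$\lim_{k\to+\infty}\int_{B_\delta\setminus B_{R\mk}}\Vk e^{4\uk}\,dx=\int_{\rn\setminus B_R}f\,dx,$$
and we obtain \eqref{neck} by letting $R\to+\infty$. Finally, the three ranges in \eqref{alpha} are disjoint, so the value of $\alpha$ tells which case of Proposition \ref{prop:types} holds. This gives {\it (ii.a)}, {\it (ii.b)} and {\it (ii.c)}, and completes the proof of Theorem \ref{thm:main}.\hfill$\Box$

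\begin{thebibliography}{99}

\bibitem{ars} Adimurthi; Robert, F.; Struwe, M. Concentration phenomena for Liouville's equation in dimension four. {\it J. Eur. Math. Soc.}, {\bf 8}, (2006), 171-180.

\bibitem{bffg} Berchio, E.; Farina, A.; Ferrero, A.; Gazzola, F. Existence and stability of entire solutions to a semilinear fourth order elliptic problem. {\it J. Differential Equations}, {\bf 252}, (2012), 2596-2616.

\bibitem{bm} Br\'ezis, H.; Merle, F. Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions. {\it Comm. Partial Differential Equations}, {\bf 16}, (1991), 1223-1253.

\bibitem{dr} Druet, O.; Robert, F. Bubbling phenomena for fourth-order four-dimensional PDEs with exponential growth. {\it Proc. Amer. Math. Soc.}, {\bf 134}, (2006), 897-908.

\bibitem{hyder} Hyder, A. Concentration phenomena to a higher order Liouville equation. arXiv:2001.08334.

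\bibitem{hm} Hyder, A.; Martinazzi, L. Gluing metrics with prescribed $Q$-curvature and different asymptotic behaviour in high dimension. arXiv:1804.09261.

\bibitem{ly} Lai, B.; Ye, D. Remarks on two fourth order elliptic problems in whole space. arXiv:1401.4400.

\bibitem{ls} Li, Y.Y.; Shafrir, I. Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two. {\it Indiana Univ. Math. J.}, {\bf 43}, (1994), 1255-1270.

\bibitem{lin} Lin, C.S. A classification of solutions of a conformally invariant fourth order equation in $\mathbb{R}^n$. {\it Comment. Math. Helv.}, {\bf 73}, (1998), 206-231.

\bibitem{mr} McKenna, P.J.; Reichel, W. Radial solutions of singular nonlinear biharmonic equations and applications to conformal geometry. {\it Electron. J. Differential Equations}, (2003), no. 37.

\bibitem{pqs} Pol\'a\v{c}ik, P.; Quittner, P.; Souplet, P. Singularity and decay estimates in superlinear problems via Liouville-type theorems, I: Elliptic equations and systems. {\it Duke Math. J.}, {\bf 139}, (2007), 555-579.

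\bibitem{robert} Robert, F. Concentration phenomena for a fourth-order equation with exponential growth: the radial case. {\it J. Differential Equations}, {\bf 231}, (2006), 135-164. We use the numbering of arXiv:math/0512149.

\bibitem{schoen} Schoen, R. Analytic aspects of the harmonic map problem. In {\it Seminar on nonlinear partial differential equations}, Math. Sci. Res. Inst. Publ., {\bf 2}, Springer, (1984), 321-358.

\bibitem{sz} Schoen, R.; Zhang, D. Prescribed scalar curvature on the $n$-sphere. {\it Calc. Var. Partial Differential Equations}, {\bf 4}, (1996), 1-25.

\end{thebibliography}
\end{document}
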